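\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\g}{\mathfrak g}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Nonlinear Differential Equations with\\ Exact Birational Discretizations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Matrix Riccati equations with constant coefficients have exact discretizations given by birational maps. We prove a converse for all rational systems of ordinary differential equations whose coefficients are algebraic numbers, in any dimension, autonomous or not. Such a system has exact birational discretizations for two lattice spacings with real irrational ratio if and only if it is birationally equivalent to a projective Riccati equation with constant coefficients, restricted to an invariant variety. Examples show that one spacing is not enough.
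\end{abstract}

\section{Introduction}

A difference equation is an exact discretization of a differential equation if the solutions of the latter, sampled on a lattice, satisfy it without error. Such a discretization always exists locally, since one can take the map that advances the solutions by one step. As a rule this map is a transcendental function of the unknowns. The interesting cases are those in which the map and its inverse are rational.

The basic examples come from Lie's equations with superposition formulas \cite{Lie}, whose group theoretical discretization was introduced in \cite{GRW}. Turbiner and Winternitz \cite{TW} proved the following.

\begin{thm}[Turbiner, Winternitz]\label{thTW}
Let $A,B,C,D$ be constant matrices. The matrix Riccati equation
\begin{equation}\label{ric}
\dot W=A+BW+WC+WDW,\qquad W\in\C^{p\times q},
\end{equation}
has the same general solution as the difference equation
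\begin{equation}\label{dric}
W(t+\sigma)=(G_{11}W+G_{12})(G_{21}W+G_{22})^{-1},\quad
G=e^{\sigma\xi},\quad
\xi=\begin{pmatrix}B&A\\-D&-C\end{pmatrix}.
\end{equation}
\end{thm}

For $q=1$, eq.~(\ref{ric}) is called the projective Riccati equation. Theorem~\ref{thTW} gives a sufficient condition for an exact birational discretization to exist. It does not say which other equations have one, and variable coefficients were left open in \cite{TW}. The earlier work on this question is of three kinds.

\begin{enumerate}
\item The flow is assumed to be birational at \emph{all} times. Such flows come from algebraic groups, a result that goes back to Painlev\'e and Umemura \cite{Pa,Um}. For surfaces see \cite{CD,MN}, for polynomial flows \cite{BM,CZ}, and for the connection with difference schemes \cite{AMS}.

\item The equation is \emph{linear}. Sch\"afke and Singer \cite{SS} proved that the time-one operator of $\dot y=A(t)y$, with $A$ rational, is rational in $t$ if and only if a rational gauge transformation makes $A$ constant and diagonal. This is the closest result to ours.

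\item The problem is \emph{two-dimensional} or \emph{local}. Polynomial automorphisms of $\C^2$ that are time-one maps were classified in \cite{BF}, and foliated surfaces with infinitely many birational symmetries in \cite{CF}. Exponentials of derivations of local rings are studied in \cite{BBK}.
\end{enumerate}

Here we treat nonlinear systems of any dimension, with no Lie structure assumed, and we require exactness for only two spacings. We show that if the coefficients are algebraic numbers and the ratio of the spacings is real and irrational, then Theorem~\ref{thTW} accounts for every example. The spacings and the coefficients of the difference equations may be transcendental. No Diophantine condition on the ratio is needed, in contrast to the analogous problem for smooth flows in dimension one \cite{EB}.

Section~\ref{sec2} contains the classification theorem and its proof. Applications and counterexamples are collected in Section~\ref{sec3}.

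\section{Continuous and Discrete Rational Systems}\label{sec2}

\subsection{The Classification Theorem}

Consider a system and its vector field,
\begin{equation}\label{sys}
\dot y=\eta(y),\quad y\in\C^n,\qquad v=\sum_{\mu=1}^n\eta_\mu\,\partial_{\mu},
\end{equation}
where the $\eta_\mu$ are rational functions with a common denominator $Q$. Put $M=\{Q\ne0\}$, and let $\Phi(t,x)$ be the solution with $\Phi(0,x)=x\in M$. Analytic continuation preserves the identity
\begin{equation}\label{group}
\Phi(t+\tau,x)=\Phi(t,\Phi(\tau,x))\qquad(\tau\text{ small}).
\end{equation}
Since $\Phi(0,x)=x$, no nonzero polynomial vanishes identically on a meromorphic continuation of $\Phi$. Any rational map can therefore be composed with such a continuation.

A finite set of spacings $\sigma_i\in\C\setminus\{0\}$ is called \emph{exact} if there are birational maps $\varphi_i$ of $\C^n$ and a nonempty open set $U\subset M$ with the following property. For $x\in U$ the solution continues in $M$ along each segment $[0,\sigma_i]$, and
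\begin{equation}\label{exact}
\Phi(\sigma_i,x)=\varphi_i(x).
\end{equation}
Thus one open family of solutions satisfies all the difference equations $y(t+\sigma_i)=\varphi_i(y(t))$. The maps $\varphi_i$ may have any degree and any complex coefficients. We write $\Qb$ for the field of algebraic numbers.

\begin{thm}\label{main}
Let $\eta_1,\dots,\eta_n\in\Qb(y)$. The following conditions are equivalent.
\begin{enumerate}
\item[(a)] Some pair of spacings with $\sigma_1/\sigma_2\in\mathbb R\setminus\mathbb Q$ is exact.
\item[(b)] Every finite set of spacings is exact.
\item[(c)] For some $p$ there is a rational map $W:\C^n\dashrightarrow\C^p$, birational onto the closure of its image, that takes solutions of (\ref{sys}) to solutions of a projective Riccati equation with constant coefficients.
\end{enumerate}
\end{thm}

The new implication is (a)$\Rightarrow$(c). We first show that (a) forces $\Phi$ to be meromorphic for all complex times. A transcendence argument then gives algebraic relations among those functions of a solution on which the $\varphi_i$ act with algebraic coefficients. Next we show that the transcendental coefficients of the $\varphi_i$ affect only a bounded number of variables, however many copies of the system are taken. This yields a superposition formula, from which (c) follows.

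In the three lemmas below we assume (a) and put $\Lambda=\mathbb Z\sigma_1+\mathbb Z\sigma_2$. This group is dense in the line $\mathbb R\sigma_1$. In particular it is generated by its elements in any neighborhood of $0$.

\subsection{The Painlev\'e Property}

The first lemma holds for arbitrary complex coefficients. Its last step adapts Forstneri\v c's proof that a holomorphic vector field on $\C^n$ which is complete in real time is complete in complex time \cite{Fo}.

We use Levi's extension theorem \cite{Siu} in the following form. Let $\mathcal D$ be a disc, $\mathcal A\subset\mathcal D$ an annulus adjoining its boundary, and $\mathcal B'\subset\mathcal B$ two balls in $\C^n$. Then a function meromorphic on $(\mathcal A\times\mathcal B)\cup(\mathcal D\times\mathcal B')$ extends meromorphically to $\mathcal D\times\mathcal B$.

\begin{lem}\label{L1}
The maps $\varphi_1,\varphi_2$ commute. For $\lambda=m_1\sigma_1+m_2\sigma_2$ put $\varphi_\lambda=\varphi_1^{m_1}\circ\varphi_2^{m_2}$.
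\begin{enumerate}
\item[(i)] On each relatively compact open subset of $M$ we have $\varphi_\lambda=\Phi(\lambda,\cdot)$ for all sufficiently small $\lambda\in\Lambda$.
\item[(ii)] $\Phi$ extends meromorphically to $\C\times M$, and
\begin{equation}\label{fe}
\Phi(t+\lambda,x)=\varphi_\lambda(\Phi(t,x)),\qquad\lambda\in\Lambda .
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
After rescaling time we may suppose that the $\sigma_i$ are real.

\emph{Extension to a strip.} Shrink $U$ to a small ball. By (\ref{group}) and (\ref{exact}), $\Phi(t+\sigma_i,x)=\varphi_i(\Phi(t,x))$ for small $t$. Using this for $i=2$ and applying the powers of $\varphi_2$, we extend $\Phi$ meromorphically from a neighborhood of $[0,\sigma_2]\times U$ to a strip $\{|\im t|<\varepsilon\}\times U$. Both identities persist on the strip. Hence $\varphi_1$ and $\varphi_2$ commute, and (\ref{fe}) holds there.

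Any relatively compact subset of $M$ lies in a connected, relatively compact open set $V$ that meets $U$. For small $\lambda$ the local flow $\Phi(\lambda,\cdot)$ is holomorphic on $V$ and equals $\varphi_\lambda$ on $V\cap U$. This proves (i). Repeating the construction with a small $\lambda>0$ in place of $\sigma_2$, we extend $\Phi$ and (\ref{fe}) to a strip $\{|\im t|<\varepsilon_V\}\times V$.

\emph{The upper edge.} Let $a(x)\in(0,\infty]$ be the supremum of those $b$ for which $\Phi$ extends meromorphically to $\{-\varepsilon<\im t<b\}\times V$, for some $\varepsilon>0$ and some ball $V\ni x$. The function $a$ is lower semicontinuous, and $\Phi$ is meromorphic and satisfies (\ref{fe}) on
\[
\Omega=\{(t,x):0<\im t<a(x)\}.
\]
We claim:
\begin{itemize}
\item[$(*)$] $\Phi$ cannot be continued meromorphically, along a path in $\Omega\cap\{x=x_0\}$, to a point $(t_0,x_0)$ with $\im t_0=a(x_0)<\infty$.
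\end{itemize}
Suppose that $\widetilde\Phi$ is such a continuation, defined on $\Pi\times V$, where $\Pi$ is a small square centered at $t_0$ with horizontal and vertical sides. Take $b<\im t_0$ close to $\im t_0$, and shrink the ball $V$ so that $a>b$ on it. Then $\widetilde\Phi=\Phi$ where $\im t<b$. The maps $\varphi_\lambda(\widetilde\Phi(t-\lambda,x))$ on $(\Pi+\lambda)\times V$ also agree with $\Phi$ where $\im t<b$, so they agree with each other on overlaps. The squares $\Pi+\lambda$ cover a horizontal strip around $t_0$. Thus $a(x_0)>\im t_0$, which is a contradiction.

\emph{The function $-a$ is plurisubharmonic or identically $-\infty$.} Take a closed affine disc in $M$, and affine coordinates $x=(\zeta,x')$ in which it is $\{|\zeta|\le1,\ x'=0\}$. Let $h(\zeta)$ be a polynomial with $0<\im h<a$ on the boundary circle. The mean of $a$ over the circle is the supremum of $\im h(0)$ over all such $h$. So it suffices to prove that $\im h<a$ on the whole disc.

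If this fails, $a/\im h$ attains a minimum $\kappa\in(0,1]$ at an interior point $\zeta_0$. Introduce the coordinate $u=t/h(\zeta)$. The compact sets
\[
\{|\zeta|=1,\ x'=0,\ u=\kappa\},\qquad
\{|\zeta|\le1,\ x'=0,\ u=\kappa'\}\quad(0<\kappa'<\kappa)
\]
lie in $\Omega$. Apply Levi's theorem with a small ball $\mathcal B$ about $(x',u)=(0,\kappa)$ and a smaller ball $\mathcal B'\subset\mathcal B$ about $(0,\kappa')$, where $\kappa'$ is close to $\kappa$. It continues $\Phi$ along the segment $\zeta=\zeta_0$, $x'=0$, $\kappa'\le u\le\kappa$. At the endpoint $\im t=a(x)$, contrary to $(*)$.

\emph{Conclusion.} A negative plurisubharmonic function on $M$ extends across $\{Q=0\}$ to $\C^n$, and so is constant. Hence $a$ is a constant, possibly infinite. By (\ref{group}), $a(x)\ge\tau+a(\Phi(i\tau,x))$ for small $\tau>0$. Therefore $a=\infty$. The lower half-plane is treated in the same way.
\end{proof}

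\subsection{Algebraic Relations along Solutions}

From now on $\eta$ and $Q$ have algebraic coefficients. The next proof follows the method of Gel'fond and Schneider \cite{La}. The Schneider--Lang criterion itself does not apply, since nothing is known about the growth of $\Phi$. Instead we work in a fixed disc and let the number of interpolation points grow with the order of vanishing.

\begin{lem}\label{L2}
Let $F$ be a field with $\Qb\subset F\subset\Qb(x)$, such that $f\circ\varphi_\lambda\in F$ for all $f\in F$ and $\lambda\in\Lambda$. Then for any $f_1,f_2\in F$ the functions $f_1\circ\Phi$ and $f_2\circ\Phi$ are algebraically dependent over $\Qb(x)$.
\end{lem}

\begin{proof}
\emph{Sizes.} The field $F$ has finitely many generators $u_1=f_1$, $u_2=f_2$, $u_3,\dots,u_l$ over $\Qb$. Write each $u_k$ as a quotient of polynomials in $x$, and each $u_k\circ\varphi_i^{\pm1}$ as a quotient of polynomials in $u_1,\dots,u_l$. After scaling, all these polynomials, as well as $Q$ and the $Q\eta_\mu$, have coefficients in the ring of integers $\mathcal O$ of one number field.

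For a polynomial $P$ over $\mathcal O$, let $\|P\|$ be the sum of the moduli of its coefficients, maximized over the complex embeddings of $\mathcal O$. This norm is submultiplicative. For $\lambda=m_1\sigma_1+m_2\sigma_2$ put $\langle\lambda\rangle=|m_1|+|m_2|+1$. We compute $u_k\circ\varphi_\lambda$ by repeated substitution in the homogenized formulas for $u_k\circ\varphi_i^{\pm1}$. Each substitution multiplies the bound on degrees and logarithmic norms by at most a fixed factor. Hence there are $\beta\ge2$ and polynomials $U_{\lambda k}\in\mathcal O[x]$, with $U_{\lambda0}\neq0$, such that
\begin{equation}\label{size}
u_k\circ\varphi_\lambda=\frac{U_{\lambda k}}{U_{\lambda0}},\qquad
\deg U_{\lambda k}\le\beta^{\langle\lambda\rangle},\qquad
\log\|U_{\lambda k}\|\le\beta^{\langle\lambda\rangle},
\end{equation}
the bounds holding for $0\le k\le l$.

\emph{Interpolation points.} Assume $|\sigma_1|<|\sigma_2|$. Let $R\ge\max(1,|\sigma_2|)$, and let $T_0$ be an integer that is large in terms of $R$. Below, $c,c_1,c_2,c_3$ denote positive constants independent of $R$, $T_0$ and $T$. The constants in $O_R(\cdot)$ may depend on $R$, but not on $T_0$ or $T$. For integers $T\ge T_0$ put
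\[
\Lambda_T=\{\lambda\in\Lambda:\ |\lambda|\le R,\ \beta^{\langle\lambda\rangle}\le T^{1/3}\}.
\]
For each $m_1$ with $|m_1|\le\log T/(9\log\beta)$ there are at least $R/|\sigma_2|$ integers $m_2$ with $|\lambda|\le R$. They satisfy $\langle\lambda\rangle\le2|m_1|+R/|\sigma_2|+1$, so they give points of $\Lambda_T$. These points are distinct because $\sigma_1/\sigma_2$ is irrational. Thus
\begin{equation}\label{count}
c_1R\log T\le\#\Lambda_T\le c\log^2T .
\end{equation}

\emph{The auxiliary function.} Let $L=\lfloor T_0^{2/3}\rfloor$ and
\[
P=\sum_{a,b=0}^{L}P_{ab}(x)z_1^az_2^b,\qquad
E(t,x)=P\bigl(x,f_1(\Phi(t,x)),f_2(\Phi(t,x))\bigr),
\]
where $P_{ab}\in\mathcal O[x]$ and $\deg P_{ab}\le T_0$. Define polynomials
\begin{align*}
G_\lambda(x,y)&=\sum_{a,b}P_{ab}(x)\,U_{\lambda1}(y)^aU_{\lambda2}(y)^bU_{\lambda0}(y)^{2L-a-b},\\
\gamma_{\lambda j}(x)&=\bigl((Qv)^jG_\lambda\bigr)(x,x),
\end{align*}
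where the polynomial vector field $Qv$ acts on the variables $y$. By (\ref{fe}),
\[
G_\lambda(x,\Phi(t,x))=U_{\lambda0}(\Phi(t,x))^{2L}E(t+\lambda,x).
\]
Also $(Qv)^j$ equals $Q^jv^j$ plus a combination of lower powers of $v$. Hence $E$ vanishes to order at least $j$ along $\{t=\lambda\}$ if and only if $\gamma_{\lambda0}=\dots=\gamma_{\lambda,j-1}=0$. In that case
\begin{equation}\label{gam}
\gamma_{\lambda j}(x)=Q(x)^j\,U_{\lambda0}(x)^{2L}\,\partial_t^jE(\lambda,x).
\end{equation}

For $\lambda\in\Lambda_T$, the products of the $U_{\lambda k}$ in $G_\lambda$ have degree and logarithmic norm at most $2LT^{1/3}\le2T$. On polynomials of degree at most $d$, the operator $Qv$ raises the degree by at most $c$ and multiplies the norm by at most $cd$. Therefore
\begin{equation}\label{est}
\deg\gamma_{\lambda j}\le cT,\qquad
\log\|\gamma_{\lambda j}\|\le\log\|P\|+cT\log T
\qquad(\lambda\in\Lambda_T,\ j\le T).
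\end{equation}

Let $(V_T)$ be the statement that $E$ vanishes to order at least $T$ along $\{t=\lambda\}$ for every $\lambda\in\Lambda_T$. By (\ref{count}) and (\ref{est}), $(V_{T_0})$ is a system of at most $cT_0^{n+1}\log^2T_0$ homogeneous linear equations over $\mathcal O$ for the coefficients of $P$. There are at least $T_0^{n+4/3}/n!$ unknowns. Siegel's lemma \cite{La} states that if the number $m$ of unknowns is at least twice the number of equations, and the conjugates of all coefficients have modulus at most $Z\ge1$, then there is a nonzero solution in $\mathcal O$ whose conjugates have modulus at most $cmZ$. We obtain $P\ne0$ satisfying $(V_{T_0})$ and
\begin{equation}\label{P}
\log\|P\|\le cT_0\log T_0 .
\end{equation}

It remains to prove that $E\equiv0$. Suppose not. Since $0\in\Lambda_T$, there is a least $T>T_0$ for which $(V_T)$ fails. Then $(V_{T-1})$ holds, and for some $\lambda\in\Lambda_T$ the order $j$ of $E$ along $\{t=\lambda\}$ is less than $T$. We estimate the nonzero polynomial $\gamma=\gamma_{\lambda j}$ in two ways.

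\emph{Upper bound.} Let $\Delta_0\subset M$ be a polydisc. Meromorphic functions on $\C\times\Delta_0$ are quotients of holomorphic ones. By Lemma~\ref{L1} there is thus a holomorphic $\theta\not\equiv0$ such that $\theta\cdot(f_1\circ\Phi)$ and $\theta\cdot(f_2\circ\Phi)$ are holomorphic.

Let $I_R=\{t\in\mathbb R\sigma_1:|t|\le R\}$. Choose $x_*$ with $\theta(\cdot,x_*)\not\equiv0$, and a small $\tau$ such that $\theta(\cdot,x_*)$ has no zero on $I_R+\tau$. Replace $\theta$ by $\theta(t+\tau,\Phi(-\tau,x))$. By (\ref{group}) this is again a common denominator, now near $\C\times\Delta$ for a small closed polydisc $\Delta$ about $\Phi(\tau,x_*)$. It has no zero on $I_R\times\Delta$. These choices depend on $R$, but not on $T_0$ or $T$.

The function $H=\theta^{2L}E$ is holomorphic, and by (\ref{P})
\[
\log|H|\le cT\log T+O_R(T)\qquad(|t|\le10R,\ x\in\Delta).
\]
For $x\in\Delta$, divide $H(\cdot,x)$ by $\prod_{\lambda'\in\Lambda_{T-1}}(t-\lambda')^{T-1}$ and apply the maximum principle. We have $|t-\lambda'|\le3R$ for $|t|\le2R$, and $|t-\lambda'|\ge9R$ for $|t|=10R$. So on $|t|\le2R$ the bound for $|H|$ improves by the factor $3^{-(T-1)\#\Lambda_{T-1}}$. Now use Cauchy's inequality on the circle $|t-\lambda|=1$, the identity $\partial_t^jH=\theta^{2L}\partial_t^jE$ at $t=\lambda$, and eqs.~(\ref{count}) and (\ref{gam}). The result is
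\begin{equation}\label{up}
\log\sup_\Delta|\gamma|\le c_2T\log T-c_1R\,(T-1)\log(T-1)+O_R(T).
\end{equation}

\emph{Lower bound.} A nonzero coefficient of $\gamma$ is an algebraic integer, so the product of its conjugates has modulus at least one. By (\ref{est}) and (\ref{P}), its own modulus is at least $\exp(-c_3T\log T)$. On the other hand, Cauchy's inequalities and $\deg\gamma\le cT$ bound every coefficient by $e^{O_R(T)}\sup_\Delta|\gamma|$. Hence
\begin{equation}\label{low}
\log\sup_\Delta|\gamma|\ge-c_3T\log T-O_R(T).
\end{equation}
Choose $R>(c_2+c_3)/c_1$ and then $T_0$ large. Then (\ref{up}) and (\ref{low}) are incompatible for every $T>T_0$. Thus $E\equiv0$.
\end{proof}

\subsection{Transcendental Coefficients of the Discrete Equations}

Lemma~\ref{L2} cannot in general be applied to $F=\Qb(x)$, because the $\varphi_i$ contain numbers such as $e^{\sigma_i}$. We deal with these numbers by varying them, which produces symmetries of (\ref{sys}). A related finiteness theorem for families of commuting automorphisms is proved in \cite{CRX}. The passage from algebraic orbits to first integrals is standard; see \cite{Bo}.

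Consider $N$ copies of (\ref{sys}), with variables $\bx=(x_1,\dots,x_N)$, $x_k\in\C^n$. Maps and vector fields act on all copies simultaneously. This larger system again satisfies (a).

\begin{lem}\label{L3}
There is an integer $r$, independent of $N$, with the following property. The field $\Qb(\bx)$ has a subfield $F\supset\Qb$, stable under all $\varphi_\lambda$, over which its transcendence degree is at most $r$.
\end{lem}

\begin{proof}
Consider two properties of a birational map $\chi$ of $\C^n$.
\begin{itemize}
\item[(A)] $\chi$ preserves every rational vector field over $\C$ that commutes with $v$.
\item[(B)] If $\Sigma\not\subset\{Q=0\}$ is an irreducible hypersurface to which $v$ is tangent, then $\chi$ maps $\Sigma$ to itself and is a local isomorphism at its general point.
\end{itemize}
The maps with these properties form a group. By Lemma~\ref{L1}(i), a given vector field or hypersurface is preserved in this way by $\varphi_\lambda$ for small $\lambda$, and hence for all $\lambda\in\Lambda$. So each $\varphi_\lambda$ satisfies (A) and (B). Since $v$ and $Q$ are defined over $\Qb$, both properties persist when an automorphism of $\C$ over $\Qb$ is applied to the coefficients of $\chi$.

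\emph{An algebra of symmetries.} Write the components of the four maps $\varphi_1^{\pm1},\varphi_2^{\pm1}$ as reduced fractions, and let $s^0$ be the vector of all their coefficients. Let $S$ be the smallest variety defined over $\Qb$ that contains $s^0$. It is irreducible. Replacing $s^0$ by $s\in S$ gives four families of maps $\chi_{i,s}$. Call $s$ \emph{generic} if it lies in no proper subvariety of $S$ defined over $\Qb$. Generic points are smooth and dense in $S$, and they are the images of $s^0$ under the automorphisms of $\C$ over $\Qb$. Thus $\chi_{i,s}$ satisfies (A) and (B) for generic $s$.

For generic $s$ and a tangent vector $\delta\in T_sS$, define the rational vector field
\begin{equation}\label{w}
w=(\delta\chi_{i,s})\circ\chi_{i,s}^{-1}.
\end{equation}
Let $\g$ be the complex span of all these fields. Differentiating (A) with respect to $s$ shows that $w$ commutes with every rational vector field that commutes with $v$. In particular $[w,v]=0$, and $\g$ is abelian.

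The field $w$ has no poles in $M$. Indeed, let $\Sigma$ be an irreducible hypersurface that meets $M$. If $v$ is not tangent to $\Sigma$, then near a general point of $\Sigma$ the flow of $v$ crosses $\Sigma$ and preserves $w$. So $w$ is holomorphic there. If $v$ is tangent to $\Sigma$, then by (B) the denominators of $\chi_{i,s}$ do not vanish identically on $\Sigma$. Hence $\delta\chi_{i,s}$ has no pole along $\Sigma$, and by (B) neither has $w$.

The degrees of the fields (\ref{w}) are bounded. It follows that for one fixed $d$, all the fields $Q^dw$ are polynomial of bounded degree. So $r=\dim\g$ is finite, and it does not involve $N$. The space $\g$ is stable under the automorphisms of $\C$ over $\Qb$, so it has a basis $w_1,\dots,w_r$ defined over $\Qb$.

\emph{The field $F$.} Put
\[
K=\Qb(\bx),\qquad F=\{f\in K:\ w_1f=\dots=w_rf=0\}.
\]
For $f\in F$ we have $\delta(f\circ\chi_{i,s})=(wf)\circ\chi_{i,s}=0$. So $f\circ\chi_{i,s}$ does not depend on $s$. Taking for $s$ an algebraic point of $S$ shows that it lies in $K$. By (A) it is annihilated by $\g$. Hence $F$ is stable under all $\varphi_\lambda$.

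\emph{The orbits of $\g$ are algebraic.} Choose data $(i_k,s_k,\delta_k)$, $1\le k\le r$, for which the fields (\ref{w}) form a basis of $\g$. For $s'\in S^r$ put
\[
\Psi(s',\bx)=\psi_1\circ\dots\circ\psi_r(\bx),\qquad
\psi_k=\chi_{i_k,s'_k}\circ\chi_{i_k,s_k}^{-1}.
\]
Let $\rho\le r$ be the generic rank of $\g$ on $\C^{nN}$. Fix a point $\bx$ with algebraically independent coordinates, such that $\g$ has rank $\rho$ at $\bx$ and $\Psi$ is regular at $((s_k),\bx)$.

By (A) and (\ref{w}), the derivatives of $\Psi$ with respect to $s'$ are tangent to the orbits of $\g$. This holds when all the $s'_k$ are generic, and by continuity for all $s'$ near $(s_k)$. At $s'=(s_k)$ we have $\Psi=\bx$, and the derivatives span the tangent space of the orbit. So $\Psi(\cdot,\bx)$ has rank $\rho$ on an open subset of the irreducible variety $S^r$, and its image contains the local orbit of $\bx$. The Zariski closure of this local orbit therefore has dimension at most $r$.

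\emph{The transcendence degree.} Let $I\subset K[\by]$ be the ideal of polynomials $P$ such that
\begin{equation}\label{ideal}
\bigl(w_1^{\alpha_1}\cdots w_r^{\alpha_r}P\bigr)\big|_{\by=\bx}=0\quad\text{for all }\alpha,
\end{equation}
where the fields act on $\by$. The point $\bx$ embeds $K$ in $\C$. The conditions (\ref{ideal}) are linear over $K$, so $I\otimes_K\C$ is the ideal of the local orbit. Thus $\dim K[\by]/I\le r$.

Now apply $w_k$, as a derivation of $K$, to the identities (\ref{ideal}). Since $\g$ is abelian, we find that $I$ is stable under the action of $w_k$ on coefficients. Take the reduced echelon basis of the elements of $I$ of degree at most $m$. Applying $w_k$ to the coefficients of a basis vector gives an element of this space whose pivot coordinates all vanish, and which is therefore zero. So $I$ is generated by $I_0=I\cap F[\by]$. The elements of $I_0$ vanish at $\bx$. Hence the transcendence degree of $K$ over $F$ is at most $\dim F[\by]/I_0=\dim K[\by]/I\le r$.
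\end{proof}

\subsection{The Superposition Formula and Linearization}

\begin{proof}[Proof of Theorem~\ref{main}]
(a)$\Rightarrow$(c). As in Lie's theory, we consider several solutions at once. Let $d_N$ be the transcendence degree over $\C(\bx)$ of the field generated by the components of $\Phi(t,x_1),\dots,\Phi(t,x_N)$. Apply Lemma~\ref{L2} to $N$ copies of the system and to the field $F$ of Lemma~\ref{L3}. The functions $f\circ\Phi$ with $f\in F$ contribute at most one to $d_N$. Hence
\[
d_1\le d_2\le\dots\le r+1 .
\]
Choose $N$ with $d_{N+1}=d_N$. Then each component $\Phi_\mu(t,x)$, where $x=x_{N+1}$, is algebraic over the field generated by $x$, $x_1,\dots,x_N$ and the first $N$ solutions. This is an algebraic superposition formula. Giving $x_1,\dots,x_N$ general fixed values, we obtain
\[
\sum_{k=0}^{m}A_k(t,x)\,\Phi_\mu(t,x)^k=0,\qquad A_k\in\mathcal M[x],\quad A_m\neq0,
\]
where $\mathcal M$ is the field of meromorphic functions of $t\in\C$.

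\emph{The flow is rational in $x$.} For $t$ outside a countable set, $A_m\Phi_\mu$ is a meromorphic function of $x\in M$. It satisfies a monic equation whose coefficients are polynomials of bounded degree. It is therefore locally bounded on $\C^n$ and of polynomial growth, so it is a polynomial of bounded degree. Interpolation at finitely many general points $x$ shows that its coefficients lie in $\mathcal M$. Consequently
\begin{equation}\label{rat}
\Phi_\mu=P_\mu/P_0,\qquad P_0,\dots,P_n\in\mathcal M[x]\ \text{ without a common factor}.
\end{equation}

The coefficients of the $P_i$ generate a countable field. For $t$ outside a countable set, evaluation at $t$ embeds this field in $\C$. Call such $t$ \emph{regular}. For regular $t$ the polynomials $P_i(t,\cdot)$ have no common factor. Write $\Phi^t=\Phi(t,\cdot)$. Every small $s$ is a sum of two small regular values. So by (\ref{group}) the map $\Phi^s$ is rational, and it is birational with inverse $\Phi^{-s}$.

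\emph{Linearization.} From here on the conclusion is of the Painlev\'e--Umemura type \cite{Pa,Um}, and we give a direct proof. Let $\mathcal V$ be the finite-dimensional space spanned by all the $P_i(t,\cdot)$ with $t$ regular. By analyticity, any uncountable set of regular values of $t$ already spans $\mathcal V$.

Fix a small $s$. If $t$ and $t+s$ are regular, eq.~(\ref{group}) gives a rational function $J_t$ with
\[
P_i(t,\Phi^s(x))=J_t(x)\,P_i(t+s,x),\qquad 0\le i\le n.
\]
By coprimality, $J_t$ has no zero or pole along a hypersurface at whose general point $\Phi^s$ is a local isomorphism. Only finitely many hypersurfaces remain, and they do not depend on $t$. So there are only countably many possibilities for $J_t$ up to a constant factor. One of them, say $J$, occurs for uncountably many $t$. It follows that $\mathcal V\circ\Phi^s=J\mathcal V$.

Let $b_0,\dots,b_p$ be a basis of $\mathcal V$, and put $\iota=[b_1:\dots:b_p:b_0]$. We have shown that
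\[
\iota\circ\Phi^s=g(s)\circ\iota,\qquad g(s)\in\mathrm{PGL}(p+1,\C).
\]
For small regular $t$ the birational map $\Phi^t$ factors through $\iota$, by (\ref{rat}). So $\iota$ is birational onto the closure of its image. This image is irreducible and spans $\mathbb P^p$, so it contains $p+2$ points in general position. Their trajectories determine $g(s)$. Hence $g(s)$ is holomorphic in $s$, and $g(s+s')=g(s)g(s')$. Thus $g(s)=e^{s\xi}$ for a constant matrix $\xi$, and $W=(b_1/b_0,\dots,b_p/b_0)$ satisfies (\ref{ric}) with $q=1$.

(c)$\Rightarrow$(b). The closure $Y\subset\mathbb P^p$ of the image of $W$ is invariant under $e^{t\xi}$. Hence
\begin{equation}\label{conj}
\varphi_\sigma=W^{-1}\circ e^{\sigma\xi}\circ W
\end{equation}
is birational for every $\sigma$. Let $Y_0$ be a nonempty Zariski open subset of $Y$ that $W$ identifies with an open subset of $M$. A trajectory that starts in $Y_0$ is outside $Y_0$ only for a discrete set of times. After a small shift of the initial point along the trajectory, any finitely many segments $[0,\sigma_i]$ avoid these times. The same is then true for nearby initial points, and Theorem~\ref{thTW} gives (\ref{exact}).

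(b)$\Rightarrow$(a) is immediate.
\end{proof}

Since $g(t)$ is a rational function of $p+2$ trajectories in general position and of their initial values, a system satisfying (a) has a rational superposition formula.

\section{Examples}\label{sec3}

\subsection{Equations with Variable Coefficients}

Theorem~\ref{main} applies to nonautonomous systems once the equation $\dot t=1$ is adjoined. Exactness then refers to an open set of initial data $(y,t)$.

\begin{cor}\label{C1}
Let $\eta(y,t)$ be rational with algebraic coefficients, and let $\sigma_1/\sigma_2$ be real and irrational. The system $\dot y=\eta(y,t)$ has exact discretizations $y(t+\sigma_i)=g_i(y(t),t)$, $i=1,2$, rational in $t$ and birational in $y$, if and only if there is a rational map $W(y,t)$, birational onto the closure of its image, that takes it to a projective Riccati equation with constant coefficients.

In that case the solutions with initial data in a nonempty Zariski open set are quotients of exponential polynomials. In particular their order of growth is at most one.
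\end{cor}

\begin{proof}
The map $(y,t)\mapsto(g_i(y,t),t+\sigma_i)$ is birational, so Theorem~\ref{main} applies. The last assertion follows from (\ref{conj}).
\end{proof}

For instance, the equation
\begin{equation}
\dot y=1+\frac2{t^2}-y^2
\end{equation}
is taken to $\dot w=1-w^2$ by the classical Darboux transformation $y=(t^2+1-tw)/(t^2w-t)$. The vector $W=(t,w,tw)$ satisfies
\begin{equation}
\dot W=(1+W_3,\ 1,\ W_1+W_2)-W_2W ,
\end{equation}
which is a projective Riccati equation with constant coefficients. So every spacing is exact.

In contrast, consider
\begin{equation}
\ddot y=6y^2,\qquad\qquad\ddot y=6y^2+t,
\end{equation}
as systems for $(y,\dot y)$. The general solution of the first is an elliptic function, of order $2$. The solutions of the second have order $5/2$ \cite{GLS}. Both equations have the Painlev\'e property, but neither satisfies (a), whatever the degrees of the maps. This is consistent with the exact discretization of the first equation by the addition theorem \cite{Po}, whose coefficients depend transcendentally on the energy.

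\subsection{Polynomial Systems}

A polynomial vector field $v$ is \emph{locally finite} if the degrees of the polynomials $v^jx_\mu$, $j\ge0$, are bounded. This is known to hold when the flow is polynomial at all times \cite{BM,CZ}. For algebraic coefficients, two times are enough.

\begin{cor}
Let $v$ be a polynomial vector field on $\C^n$ with algebraic coefficients. Suppose that (a) holds and that $\varphi_1,\varphi_2$ are polynomial automorphisms. Then $v$ is locally finite.
\end{cor}

\begin{proof}
All the $\varphi_\lambda$ are polynomial, and by (\ref{conj}) their degrees have a common bound $d$. For $|\alpha|>d$ and $x$ in a ball, $\partial_x^\alpha\Phi(t,x)$ vanishes at all small $t\in\Lambda$, by Lemma~\ref{L1}(i). These points accumulate at $0$, so it vanishes identically. Hence $v^jx_\mu=\partial_t^j\Phi_\mu(0,x)$ has degree at most $d$.
\end{proof}

\subsection{The Conditions on the Spacings}

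\subsubsection{Commensurable spacings}

The system
\begin{equation}
\dot x_1=-x_2,\qquad\dot x_2=x_1,\qquad\dot y=(1+x_1)y
\end{equation}
has the solution
\[
y(t)=y(0)\exp\bigl[t+x_1(0)\sin t+x_2(0)(\cos t-1)\bigr].
\]
For $\sigma=2\pi k$, $k\in\mathbb Z$, its exact discretization is the linear map $(x_1,x_2,y)\mapsto(x_1,x_2,e^{2\pi k}y)$. For every other $\sigma$ it is transcendental. So neither one spacing nor any set of commensurable spacings implies (c), even for quadratic systems. In particular, the one-step criterion of \cite{SS} does not extend to nonlinear equations.

\subsubsection{Different families of solutions}

The scalar equation
\begin{equation}
\dot y=\frac{i\,y(y-1)}{(1+\sqrt2)\,y-1}
\end{equation}
has equilibria $0$ and $1$, with eigenvalues $i$ and $i/\sqrt2$. It is analytically linearizable at each of them. So the identity map is an exact discretization with spacing $2\pi$ near $y=0$, and with spacing $2\sqrt2\,\pi$ near $y=1$. Yet (c) fails, because solutions branch when they reach the pole of the right hand side. The requirement that (\ref{exact}) hold on a common open set therefore cannot be dropped.

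\section{Conclusion}

We have obtained the following results.
\begin{enumerate}
\item A rational system with exact birational discretizations for two spacings with real irrational ratio has a general solution that is meromorphic for all complex times. This holds for arbitrary complex coefficients.
\item If the coefficients are algebraic, such a system is birationally a projective Riccati equation with constant coefficients, restricted to an invariant variety. Its exact discretizations are then those of Theorem~\ref{thTW}, written in other variables. The same is true when the system depends rationally on time.
\item One spacing does not suffice.
\end{enumerate}

We do not know whether Theorem~\ref{main} holds when $\eta$ has transcendental coefficients, since the lower bound (\ref{low}) is then unavailable. For this reason, and because it needs two spacings, our theorem does not contain the linear result of \cite{SS}. Spacings with a nonreal ratio, and discretizations that are rational but not invertible, also remain to be studied.

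\end{document}
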